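\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\indlim}{\operatornamewithlimits{ind\,lim}}
\newcommand{\prlim}{\operatornamewithlimits{proj\,lim}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}{\Large\bf A short construction of the Sheffer Lie group}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent
Let $\mathbb S(\Phi)$ be the group of Sheffer operators over a real or complex (LB)-space $\Phi$. The main theorem of Finkelshtein, Lytvynov and Oliveira (arXiv:2511.14898) asserts that $\mathbb S(\Phi)$ is a regular Lie group and identifies its Lie algebra. We give a short proof based on one triangular linear differential equation and polynomial interpolation. For a Banach space $\Phi$, we obtain the theorem exactly as stated. For an arbitrary (LB)-space, we obtain all its assertions, provided that continuity is replaced by sequential continuity in the definition of an analytic map. A correction of this kind is necessary: we show that $\mathbb S(\Phi)$ is not a topological group unless $\Phi$ is a Banach space.
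}

\section{Introduction}

A Sheffer sequence on $\mathbb F=\mathbb R$ or $\mathbb C$ is determined by two formal power series, $A(\xi)=1+\cdots$ and $B(\xi)=\xi+\cdots$: its $k$th member $p_k(z)$ is the coefficient of $\xi^k/k!$ in $A(\xi)\exp[zB(\xi)]$. The operators $z^k\mapsto p_k(z)$ form a group \cite{Roman}. After a rescaling and a transposition, their matrices become the Riordan matrices of Shapiro et al.\ \cite{Shapiro}.

The Lie theory of this group has been approached from several directions. Duchamp et al.\ \cite{Duchamp} studied its one-parameter subgroups. Bacher \cite{Bacher} and Cheon et al.\ \cite{Cheon} described the Lie algebra of the Riordan group. For the representation of a one-dimensional umbral operator as an exponential, see Beauduin \cite{Beauduin}.

Sheffer sequences in infinite dimensions were developed in \cite{FKLO}; a purely algebraic treatment, which includes the group law, is given in \cite{AL}. Finkelshtein, Lytvynov and Oliveira \cite{FLO} considered the group $\mathbb S(\Phi)$ of Sheffer operators over an (LB)-space $\Phi$. Their main result, \cite[Theorem~5.7]{FLO}, states that $\mathbb S(\Phi)$ and its Appell and umbral subgroups are regular Lie groups in Milnor's sense \cite{Milnor}, embedded in the group $\mathbb M(\Phi)$ of unitriangular block matrices, and it gives their Lie algebras. The proof treats four groups in turn: formal series under multiplication, formal series under substitution, their semidirect product, and $\mathbb M(\Phi)$. For each of them, the inverse, the exponential map, the logarithm and the solution of the evolution equation are constructed.

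In this paper, these constructions are carried out only in $\mathbb M(\Phi)$, where they are immediate. Two short arguments then give the theorem. First, by the Leibniz rule, the solution of $P'=PV$, $P(0)=\one$, consists of Sheffer operators whenever $V(t)$ lies in the expected Lie algebra. Second, the entries of $P^t=\exp(t\log P)$ are polynomials in $t$, so the Sheffer property passes from positive integer powers to all powers. Differentiation at $t=0$ then identifies $\log P$.

Both ideas have precedents. Bogfjellmo, Dahmen and Schmeding \cite{BDS} proved the regularity of character groups of Hopf algebras by solving the evolution equation in an ambient algebra and showing that the solution stays in the subgroup. The interpolation argument is classical for unipotent algebraic groups, and it is sketched for $\Phi=\mathbb C$ in \cite[Section~4.1]{Duchamp}. The description of a Sheffer operator by its rows and the computation of the group law are as in \cite[Propositions~5.4 and~5.5]{FLO}. We include their proofs, and no result of \cite{FLO} is assumed.

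One point in the statement has to be corrected. The proof in \cite{FLO} relies on the joint continuity of composition of operators, \cite[Lemma~A.2]{FLO}. This fails when $\Phi$ is not a Banach space, and then $\mathbb S(\Phi)$ is not a Lie group in Milnor's sense (Proposition~\ref{prop:counter}). Composition is, however, sequentially continuous. We therefore prove the theorem for every (LB)-space with sequential continuity in place of continuity, which gives regular Lie groups in the sense of Kriegl and Michor \cite{KM}. For Banach spaces, the only case in which the original statement is true, the same proof gives that statement. The description of the Lie algebras holds unchanged for every $\Phi$.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:M} deals with $\mathbb M(\Phi)$. The main theorem is proved in Section~\ref{sec:S}, where we also compute the Lie bracket. The counterexample is in the Appendix.

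\section{Preliminaries}\label{sec:prelim}

\subsection{(LB)-spaces and operators between their tensor powers}

Let $\Phi=\indlim_n\Phi_n$ be an (LB)-space over $\mathbb F$, i.e., the locally convex inductive limit of Banach spaces $\Phi_1\subset\Phi_2\subset\cdots$ with isometric inclusions. Such a space is complete, it induces the norm topology on each step $\Phi_n$, and each of its bounded subsets lies in one step \cite[Ch.~II, \S\,6.4--6.6]{Schaefer}.

Let $\Phi_n^{\hat\odot k}$ be the closed linear span of $\{\xi^{\otimes k}\mid\xi\in\Phi_n\}$ in the $k$th injective tensor power of $\Phi_n$, with $\Phi_n^{\hat\odot0}=\mathbb F$. The injective tensor product respects subspaces, and $\|X\otimes Y\|=\|X\|\,\|Y\|$ for bounded operators \cite[Ch.~3]{Ryan}. In particular, $\Phi^{\hat\odot k}:=\indlim_n\Phi_n^{\hat\odot k}$ is an (LB)-space. As in \cite{FLO}, the space of continuous linear operators from $\Phi^{\hat\odot k}$ to $\Phi^{\hat\odot i}$ carries the complete locally convex topology
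\[
\mathcal L_{ik}:=\prlim_{n\to\infty}\,\indlim_{m\to\infty}\mathcal L(\Phi_n^{\hat\odot k},\Phi_m^{\hat\odot i}).
\]
Thus $\mathcal L_{10}=\Phi$ and $\mathcal L_{01}=\Phi'$. We write $\|X\|_n$ for the norm of the restriction of $X\in\mathcal L_{ik}$ to $\Phi_n^{\hat\odot k}$, and $\one_k\in\mathcal L_{kk}$ for the identity.

An operator in $\mathcal L_{ik}$ is determined by its values on the vectors $\xi^{\otimes k}$. For $X\in\mathcal L_{ik}$ and $Y\in\mathcal L_{jl}$, the symmetrization of $X\otimes Y$ is the operator $X\odot Y\in\mathcal L_{i+j,\,k+l}$ with
\begin{equation}\label{eq:odot}
(X\odot Y)\xi^{\otimes(k+l)}=(X\xi^{\otimes k})\odot(Y\xi^{\otimes l}),\qquad \|X\odot Y\|_n\le\|X\|_n\|Y\|_n .
\end{equation}
Spaces of continuous curves on $[0,1]$ carry the topology of uniform convergence.

\begin{lemma}\label{lem:cont}
(i) The product $\odot:\mathcal L_{ik}\times\mathcal L_{jl}\to\mathcal L_{i+j,\,k+l}$ is continuous.

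(ii) The composition $\mathcal L_{ij}\times\mathcal L_{jk}\to\mathcal L_{ik}$ is sequentially continuous, and so is the pointwise composition of continuous curves on $[0,1]$.
\end{lemma}

\begin{proof}
(i) Fix $n$ and restrict all operators to the tensor powers of $\Phi_n$, so that the three spaces become (LB)-spaces. An absolutely convex neighborhood $O$ of zero in the target contains, for each $m$, the closed ball of some radius $r_m\in(0,1]$ in the $m$th step. Let $X$ lie in the $p$th step with $\|X\|_n\le r_p$, and let $Y$ lie in the $q$th step with $\|Y\|_n\le r_q$. Then $X\odot Y\in O$, because $r_pr_q\le r_{\max\{p,q\}}$. By bilinearity, this persists when $X$ and $Y$ range over the absolutely convex hulls of the two unions of balls. These hulls are neighborhoods of zero.

(ii) Let $X_r\to X$ and $Y_r\to Y$, and fix $n$. A convergent sequence in an (LB)-space lies and converges in one step. So all $Y_r$ map $\Phi_n^{\hat\odot k}$ into a single $\Phi_m^{\hat\odot j}$, and all $X_r$ map $\Phi_m^{\hat\odot j}$ into a single $\Phi_p^{\hat\odot i}$. Moreover,
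\[
\|X_rY_r-XY\|_n\le\|X_r-X\|_m\|Y_r\|_n+\|X\|_m\|Y_r-Y\|_n\to0 .
\]
The values of a uniformly convergent sequence of curves form a bounded set, so the same estimate applies to curves, uniformly in $t$.
\end{proof}

\subsection{Analytic maps and Lie groups}\label{sub:an}

We call a map between complete complex locally convex spaces \emph{s-analytic} if it is sequentially continuous and sends holomorphic curves to holomorphic curves. Such a map is holomorphic, hence smooth, in the calculus of \cite[Section~7]{KM}. The \emph{analytic} maps of \cite{FLO,Milnor} are the continuous s-analytic maps. For $\mathbb F=\mathbb R$, either term means that the map has an extension of that kind to the complexifications.

All our maps act between closed affine subspaces of countable products of the spaces $\mathcal L_{ik}$ or $C([0,1];\mathcal L_{ik})$. We call such a map \emph{elementary} if each coordinate of its value is obtained from constants and the coordinates of its argument by finitely many applications of continuous linear maps and of the bilinear maps in Lemma~\ref{lem:cont}. Elementary maps are closed under composition.

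\begin{lemma}\label{lem:el}
An elementary map is s-analytic. It is analytic if $\Phi$ is a Banach space, or if $\odot$ is the only bilinear map used.
\end{lemma}

\begin{proof}
The product rule for differentiable curves, with a real or complex parameter, holds for every sequentially continuous bilinear map, since limits of difference quotients can be taken along sequences. Hence linear and bilinear maps are s-analytic if they are sequentially continuous, and analytic if they are continuous. Both properties survive complexification. Now apply Lemma~\ref{lem:cont} to each coordinate. If $\Phi$ is a Banach space, then the domain is metrizable, so sequential continuity implies continuity.
\end{proof}

The product rule also shows that elementary maps send smooth curves to smooth curves and satisfy the chain rule.

As in \cite[Appendix~B]{FLO}, a \emph{Lie group} will be a group $G$, globally parametrized by a complete locally convex space, whose product and inversion are analytic. It is \emph{regular} if, for every smooth curve $\gamma$ on $[0,1]$ in its Lie algebra $\mathfrak g$, the problem $\eta'=\eta\cdot\gamma$, $\eta(0)=e$, has a unique smooth solution, and the map $C^\infty([0,1];\mathfrak g)\ni\gamma\mapsto\eta(1)$ is analytic. When the exponential map of $G$ is a global parametrization, an \emph{embedded Lie subgroup} is a subgroup which is the exponential of a closed subspace of $\mathfrak g$. Replacing analytic maps by s-analytic maps, we get the same notions \emph{in the s-analytic sense}.

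\subsection{Formal tensor power series}

We consider formal series $F=F(\xi)=\sum_{k\ge i}F_k\xi^{\otimes k}$ with $F_k\in\mathcal L_{ik}$, with the product topology on the coefficients. They are multiplied by means of $\odot$, and we omit this sign when one factor is scalar-valued. Let $\mathcal W(\Phi)=\mathcal W_0(\Phi)\times\mathcal W_1(\Phi)$ be the space of pairs
\[
\alpha=\sum_{k\ge1}\alpha_k\xi^{\otimes k},\quad\beta=\sum_{k\ge2}\beta_k\xi^{\otimes k},\qquad\alpha_k\in\mathcal L_{0k},\ \beta_k\in\mathcal L_{1k}.
\]
Let $\mathcal S(\Phi)$ be the set of pairs $(A,B)=\mathcal T(\alpha,\beta):=(1+\alpha,\xi+\beta)$, with the global parametrization $\mathcal T$. Define
\[
F\circ B:=\sum_kF_kB^{\odot k},\qquad D_\beta F:=\sum_kkF_k\big(\xi^{\otimes(k-1)}\odot\beta\big).
\]
Each coefficient of these series is a finite sum. We have
\begin{equation}\label{eq:leibniz}
\begin{aligned}
(F\odot G)\circ B&=(F\circ B)\odot(G\circ B),\\
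D_\beta(F\odot G)&=(D_\beta F)\odot G+F\odot D_\beta G .
\end{aligned}
\end{equation}
The first identity follows by substituting partial sums of $B$ for $\xi$ in \eqref{eq:odot} and comparing terms of equal degree. The second is the coefficient of $s$ in the first for $B=\xi+s\beta$. Finally, we put
\[
(A^{(1)},B^{(1)})*(A^{(2)},B^{(2)}):=\big((A^{(1)}\circ B^{(2)})A^{(2)},\,B^{(1)}\circ B^{(2)}\big).
\]

\section{The Lie group of unitriangular operators}\label{sec:M}

A polynomial on $\Phi'$ is a finite sum $p(\omega)=\sum_k\langle\omega^{\otimes k},f^{(k)}\rangle$ with $f^{(k)}\in\Phi^{\hat\odot k}$. It determines the $f^{(k)}$, by polarization, the Hahn--Banach theorem and the definition of the injective norm. An upper triangular block matrix $X=[X_{ik}]\in\mathbb U(\Phi):=\prod_{0\le i\le k}\mathcal L_{ik}$ acts on polynomials by
\[
\big(X\langle\cdot^{\otimes k},f^{(k)}\rangle\big)(\omega)=\sum_{i=0}^k\langle\omega^{\otimes i},X_{ik}f^{(k)}\rangle,
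\]
and the product of such operators is the matrix product. Let $\mathbb V(\Phi)$ be the subspace of matrices with zero diagonal, and let $\mathbb M(\Phi):=\one+\mathbb V(\Phi)$.

\begin{proposition}\label{prop:M}
(i) The usual power series define mutually inverse elementary maps $\exp:\mathbb V(\Phi)\to\mathbb M(\Phi)$ and $\log:\mathbb M(\Phi)\to\mathbb V(\Phi)$. The set $\mathbb M(\Phi)$ is a group with elementary product and inversion.

(ii) For a smooth curve $V(t)$ in $\mathbb V(\Phi)$, defined on an interval containing $0$, the problem
\begin{equation}\label{eq:ode}
P'(t)=P(t)V(t),\qquad P(0)=\one,
\end{equation}
has a unique smooth solution in $\mathbb M(\Phi)$. For curves on $[0,1]$, the map $V(\cdot)\mapsto P(1)$ is the restriction of an elementary map on $C([0,1];\mathbb V(\Phi))$.
\end{proposition}

\begin{proof}
(i) For $V\in\mathbb V(\Phi)$, we have $(V^r)_{ik}=0$ when $r>k-i$. So every formal power series in $V$ is an elementary function of $V$, and identities between such series remain valid. Apply this to $\exp V$, $\log(\one+V)$ and $(\one+V)^{-1}$.

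(ii) Problem \eqref{eq:ode} is equivalent to
\[
P_{ii}(t)=\one_i,\qquad P_{ik}(t)=\sum_{j=i}^{k-1}\int_0^tP_{ij}(s)V_{jk}(s)\,ds\quad(i<k).
\]
This is a recursion in $k$, and integration is a continuous linear map.
\end{proof}

For a constant $V$, the solution of \eqref{eq:ode} is $\exp(tV)$, so these curves are exactly the smooth one-parameter subgroups. Thus $\mathbb M(\Phi)$ is a Lie group in the s-analytic sense, its Lie algebra is $\mathbb V(\Phi)$, and its exponential map $\exp$ is a global parametrization. The Lie bracket is the commutator, since the bilinear term of $(\one+V)(\one+W)$ is $VW$.

\section{The Sheffer Lie group}\label{sec:S}

\subsection{Sheffer operators and their generators}

We encode the $i$th row of $X\in\mathbb U(\Phi)$ by the series
\[
X^{[i]}:=\sum_{k\ge i}\frac{i!}{k!}\,X_{ik}\xi^{\otimes k}.
\]
The generating function of $X$ is then
\[
\sum_{k\ge0}\frac1{k!}\big(X\langle\cdot,\xi\rangle^k\big)(\omega)=\sum_{i\ge0}\frac1{i!}\langle\omega^{\otimes i},X^{[i]}\rangle .
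\]
For $(A,B)\in\mathcal S(\Phi)$, the \emph{Sheffer operator} $\I(A,B)\in\mathbb M(\Phi)$ is the operator with generating function $A\exp\langle\omega,B\rangle$. Equivalently,
\begin{equation}\label{eq:I}
\I(A,B)^{[i]}=AB^{\odot i},\qquad i\ge0 .
\end{equation}
It is an \emph{Appell operator} if $B=\xi$, and an \emph{umbral operator} if $A=1$. The sets of Sheffer, Appell and umbral operators are denoted by $\mathbb S(\Phi)$, $\mathbb A(\Phi)$ and $\mathbb B(\Phi)$.

The linearization of \eqref{eq:I} at $(1,\xi)$ is the continuous linear map $\R:\mathcal W(\Phi)\to\mathbb V(\Phi)$ given by
\begin{equation}\label{eq:R}
\R(\alpha,\beta)^{[i]}:=\alpha\,\xi^{\otimes i}+i\,\beta\odot\xi^{\otimes(i-1)}=(\alpha+D_\beta)\xi^{\otimes i}.
\end{equation}

Both maps can be inverted from the rows $0$ and $1$. The map $\I$ has the left inverse
\[
\J:\mathbb M(\Phi)\to\mathcal S(\Phi),\qquad\J(P):=\big(P^{[0]},\,P^{[1]}/P^{[0]}\big),
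\]
where $1/A=\sum_{r\ge0}(1-A)^r$. The maps $\I$ and $\J$ are elementary and use only $\odot$. The map $\R$ has the continuous linear left inverse $V\mapsto(V^{[0]},V^{[1]}-V^{[0]}\xi)$ on $\mathbb V(\Phi)$. Hence $\R$ is a linear homeomorphism onto a closed subspace.

\begin{lemma}\label{lem:prod}
For $X\in\mathbb U(\Phi)$ and $i\ge0$,
\begin{equation}\label{eq:prod}
\big(X\I(A,B)\big)^{[i]}=A\,(X^{[i]}\circ B),\qquad\big(X\R(\alpha,\beta)\big)^{[i]}=(\alpha+D_\beta)X^{[i]}.
\end{equation}
In particular, $\I$ turns $*$ into the product of operators, and $\mathbb S(\Phi)$, $\mathbb A(\Phi)$, $\mathbb B(\Phi)$ are closed under products.
\end{lemma}

\begin{proof}
Matrix multiplication reads $(XY)^{[i]}=\sum_{j\ge i}\frac{i!}{j!}X_{ij}Y^{[j]}$. Inserting \eqref{eq:I} or \eqref{eq:R} for $Y^{[j]}$ gives \eqref{eq:prod}. For the last assertion, let $X$ be a Sheffer operator and use \eqref{eq:leibniz}.
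\end{proof}

\subsection{The Lie group structure of $\mathbb S(\Phi)$}

The next two lemmas contain the substance of the proof.

\begin{lemma}\label{lem:evol}
Let $(\alpha(t),\beta(t))$ be a smooth curve in $\mathcal W(\Phi)$. Let $P(t)$ and $Q(t)$ be the solutions of \eqref{eq:ode} for $V=\R(\alpha,\beta)$ and $V=\R(0,\beta)$, respectively. Put $A:=P^{[0]}$ and $B:=Q^{[1]}$. Then, for all $t$,
\[
P=\I(A,B),\qquad Q=\I(1,B).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:prod}, $A'=(\alpha+D_\beta)A$ and $B'=D_\beta B$. Both $d/dt$ and $D_\beta$ obey the Leibniz rule, so
\[
(B^{\odot i})'=D_\beta(B^{\odot i}),\qquad(AB^{\odot i})'=(\alpha+D_\beta)(AB^{\odot i}).
\]
By \eqref{eq:prod} again, $\I(1,B)$ and $\I(A,B)$ satisfy the same equations as $Q$ and $P$, respectively. They equal $\one$ at $t=0$, and the solution of \eqref{eq:ode} is unique.
\end{proof}

\begin{lemma}\label{lem:log}
Let $P\in\mathbb S(\Phi)$, $V:=\log P$ and $(A(t),B(t)):=\J(\exp tV)$. Then $V=\R(A'(0),B'(0))$.
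\end{lemma}

\begin{proof}
The equality
\[
\exp(tV)=\I(A(t),B(t))
\]
holds for $t\in\mathbb N$, because then $\exp(tV)=P^t\in\mathbb S(\Phi)$ by Lemma~\ref{lem:prod}. Every matrix entry of either side is a polynomial in $t$. Hence the equality holds for all $t\in\mathbb R$. Differentiate its rows at $t=0$, using \eqref{eq:I} and $(A(0),B(0))=(1,\xi)$, and compare with \eqref{eq:R}.
\end{proof}

Statements (i)--(iv) below are those of \cite[Theorem~5.7]{FLO}. We write $(k)_l:=k(k-1)\dotsm(k-l+1)$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an (LB)-space over $\mathbb F$. The following statements hold in the s-analytic sense. If $\Phi$ is a Banach space, they hold in the analytic sense.

(i) The sets $\mathfrak s(\Phi):=\log\mathbb S(\Phi)$, $\mathfrak a(\Phi):=\log\mathbb A(\Phi)$ and $\mathfrak b(\Phi):=\log\mathbb B(\Phi)$ are closed vector subspaces of $\mathbb V(\Phi)$, namely
\begin{equation}\label{eq:sab}
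\begin{gathered}
\mathfrak s(\Phi)=\R(\mathcal W(\Phi)),\\
\mathfrak a(\Phi)=\R(\mathcal W_0(\Phi)\times\{0\}),\qquad\mathfrak b(\Phi)=\R(\{0\}\times\mathcal W_1(\Phi)).
\end{gathered}
\end{equation}
The sets $\mathbb S(\Phi)$, $\mathbb A(\Phi)$, $\mathbb B(\Phi)$ are embedded Lie subgroups of $\mathbb M(\Phi)$, with these Lie algebras and with the global parametrization $\exp$. The last two are also embedded Lie subgroups of $\mathbb S(\Phi)$.

(ii) The map $\I:\mathcal S(\Phi)\to\mathbb S(\Phi)$ is an isomorphism of Lie groups.

(iii) The exponential map $\operatorname{EXP}:\mathcal W(\Phi)\to\mathcal S(\Phi)$ exists, and $\log(\I\operatorname{EXP})$ is the bijection $\R:\mathcal W(\Phi)\to\mathfrak s(\Phi)$. The entries of $V=\R(\alpha,\beta)$ are
\begin{equation}\label{eq:entries}
V_{ik}=(k)_{k-i+1}\,\beta_{k-i+1}\odot\one_{i-1}+(k)_{k-i}\,\alpha_{k-i}\odot\one_i,\qquad0\le i<k,
\end{equation}
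where the first term is absent for $i=0$.

(iv) The Lie groups $\mathbb S(\Phi)$, $\mathbb A(\Phi)$ and $\mathbb B(\Phi)$ are regular.

\smallskip\noindent
Moreover, for every $\Phi$, the maps $\I:\mathcal S(\Phi)\to\mathbb M(\Phi)$ and $\J:\mathbb M(\Phi)\to\mathcal S(\Phi)$ are analytic, and $\mathbb A(\Phi)$ is a regular Lie group in the analytic sense.
\end{theorem}

\begin{proof}
Every map whose analyticity is claimed will be seen to be elementary, so Lemma~\ref{lem:el} covers both senses at once.

(i) For constant $(\alpha,\beta)$, Lemma~\ref{lem:evol} at $t=1$ gives $(A,B)\in\mathcal S(\Phi)$ with
\[
\exp\R(\alpha,\beta)=\I(A,B),\qquad\exp\R(0,\beta)=\I(1,B).
\]
Hence $\R(\mathcal W(\Phi))\subset\mathfrak s(\Phi)$, and Lemma~\ref{lem:log} gives the opposite inclusion. The maps $\exp$, $\R$ and $\I$ are injective. So the same two equalities show that $B=\xi$ if and only if $\beta=0$, and that $A=1$ if and only if $\alpha=0$. This proves \eqref{eq:sab}. The three subspaces are closed, because $\R$ is a linear homeomorphism onto a closed subspace.

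The three sets of operators are closed under products by Lemma~\ref{lem:prod}, and under inversion because $(\exp V)^{-1}=\exp(-V)$. Hence they are embedded Lie subgroups. In the parametrization $\exp$, their group operations are the elementary maps $(V,W)\mapsto\log(\exp V\exp W)$ and $V\mapsto-V$.

(ii) By Lemma~\ref{lem:prod}, $\I$ is a multiplicative bijection onto the group $\mathbb S(\Phi)$. In the parametrizations $\mathcal T$ and $\exp$, the maps $\I$ and $\I^{-1}$ become $\log\circ\,\I\circ\mathcal T$ and $\mathcal T^{-1}\circ\J\circ\exp$, which are elementary. Hence $\mathcal S(\Phi)$ is a Lie group and $\I$ is an isomorphism.

(iii) By (i) and (ii), the smooth one-parameter subgroups of $\mathcal S(\Phi)$ are exactly the curves $\J(\exp tV)$ with $V\in\mathfrak s(\Phi)$. By Lemma~\ref{lem:log}, such a curve has derivative $\R^{-1}V$ at $t=0$. Thus $\operatorname{EXP}=\J\circ\exp\circ\,\R$, that is, $\log(\I\operatorname{EXP})=\R$. Formula \eqref{eq:entries} is the coefficient of degree $k$ in \eqref{eq:R}, multiplied by $k!/i!$.

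(iv) Let $V(t)=\R(\alpha(t),\beta(t))$ be a smooth curve in $\mathfrak s(\Phi)$. Since $\exp$ and $\log$ are elementary, smoothness of curves and equality of tangent vectors can be tested in $\mathbb U(\Phi)$. So the equation in the definition of regularity is \eqref{eq:ode}. By Lemma~\ref{lem:evol}, its solution $P$ stays in $\mathbb S(\Phi)$. If $\beta=0$, then $Q=\one$ and $B=\xi$, so $P$ stays in $\mathbb A(\Phi)$. If $\alpha=0$, then $P=Q$ stays in $\mathbb B(\Phi)$. The map $V(\cdot)\mapsto\log P(1)$ is the restriction of an elementary map by Proposition~\ref{prop:M}.

It remains to prove the last assertion. The maps $\I$ and $\J$ use only $\odot$, so they are analytic. By \eqref{eq:prod}, the rows of $\R(\alpha,0)^r$ are $\alpha^r\xi^{\otimes i}$. Hence $\exp\R(\alpha,0)=\I(e^\alpha,\xi)$ and $\log\I(A,\xi)=\R(\log A,0)$. These formulas also use only $\odot$, so $\exp:\mathfrak a(\Phi)\to\mathbb A(\Phi)$ is a homeomorphism. In this parametrization, the product is addition and the map in the definition of regularity is $V(\cdot)\mapsto\int_0^1V(t)\,dt$. Both are continuous and linear.
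\end{proof}

\subsection{The Lie algebra $\mathfrak s(\Phi)$}

The operator form of $\mathfrak s(\Phi)$ and its bracket, \cite[Theorem~5.10]{FLO}, also follow directly. The $l$th gradient of a polynomial is the $\Phi^{\hat\odot l}$-valued function defined by
\[
\big(\nabla^l\langle\cdot^{\otimes k},f^{(k)}\rangle\big)(\omega):=(k)_l\,(\omega^{\otimes(k-l)}\odot\one_l)f^{(k)}
\]
for $l\le k$, and by zero for $l>k$.

\begin{theorem}\label{thm:alg}
(i) For every polynomial $p$ on $\Phi'$,
\[
\big(\R(\alpha,\beta)p\big)(\omega)=\sum_{l\ge1}\alpha_l\nabla^lp(\omega)+\sum_{l\ge2}\big\langle\omega,\beta_l\nabla^lp(\omega)\big\rangle .
\]

(ii) The Lie bracket on $\mathfrak s(\Phi)$ is the commutator, and
\begin{gather*}
\big[\R(\alpha^{(1)},\beta^{(1)}),\R(\alpha^{(2)},\beta^{(2)})\big]=\R(\alpha,\beta),\quad\text{where}\\
\alpha=D_{\beta^{(2)}}\alpha^{(1)}-D_{\beta^{(1)}}\alpha^{(2)},\qquad\beta=D_{\beta^{(2)}}\beta^{(1)}-D_{\beta^{(1)}}\beta^{(2)}.
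\end{gather*}
\end{theorem}

\begin{proof}
(i) By linearity and continuity, it suffices to take $p=\langle\cdot,\xi\rangle^k$. Put $\beta_1:=0$. By \eqref{eq:entries}, both sides equal
\[
\sum_{l=1}^k(k)_l\,\langle\omega,\xi\rangle^{k-l}\big(\alpha_l\xi^{\otimes l}+\langle\omega,\beta_l\xi^{\otimes l}\rangle\big).
\]

(ii) The bracket is inherited from $\mathbb V(\Phi)$. Put $D_m:=D_{\beta^{(m)}}$ and $L_m:=\alpha^{(m)}+D_m$. By \eqref{eq:prod} and \eqref{eq:leibniz}, the $i$th row of the commutator is
\[
(L_2L_1-L_1L_2)\xi^{\otimes i}=\alpha\,\xi^{\otimes i}+(D_2D_1-D_1D_2)\xi^{\otimes i}.
\]
The operator $D_2D_1-D_1D_2$ obeys the Leibniz rule and sends $\xi$ to $\beta$. Hence the last term equals $i\,\beta\odot\xi^{\otimes(i-1)}$, as required by \eqref{eq:R}.
\end{proof}

\appendix
\section{Appendix: Failure of joint continuity}

We show that Theorem~\ref{thm:main} cannot hold in the analytic sense beyond Banach spaces. The obstruction is the classical discontinuity of the dual pairing of a non-normable space, see e.g.\ the introduction of \cite{KM}. The result applies, for instance, to $\Phi=C_{\mathrm c}(\mathbb R;\mathbb F)$.

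\begin{proposition}\label{prop:counter}
Assume that the (LB)-space $\Phi$ is not a Banach space.

(i) The product in $\mathbb B(\Phi)$, and hence in $\mathbb S(\Phi)$ and $\mathbb M(\Phi)$, is discontinuous for the topology induced by $\mathbb U(\Phi)$.

(ii) No Hausdorff vector topology on $\mathfrak b(\Phi)$ or $\mathfrak s(\Phi)$ makes the commutator continuous. In particular, neither is the Lie algebra of a Lie group in Milnor's sense.
\end{proposition}

\begin{proof}
Choose $0\ne\lambda\in\Phi'$, put $N:=\ker\lambda$, and choose $0\ne u\in N$. For $\sigma\in\Phi'$ and $\varphi\in N$, define elements of $\mathcal W_1(\Phi)$ by
\[
\beta_\sigma:=\langle\sigma,\xi\rangle\langle\lambda,\xi\rangle u,\qquad\gamma_\varphi:=\langle\lambda,\xi\rangle^2\varphi,\qquad\delta:=\langle\lambda,\xi\rangle^3u\ne0 .
\]
The maps $\sigma\mapsto\beta_\sigma$ and $\varphi\mapsto\gamma_\varphi$ are linear, and they are continuous by Lemma~\ref{lem:cont}~(i). Since $\lambda$ vanishes at $u$ and $\varphi$, we have
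\begin{gather*}
(\xi+\beta_\sigma)\circ(\xi+\gamma_\varphi)=\xi+\beta_\sigma+\gamma_\varphi+\langle\sigma,\varphi\rangle\delta,\\
\big[\R(0,\beta_\sigma),\R(0,\gamma_\varphi)\big]=\langle\sigma,\varphi\rangle\,\R(0,\delta).
\end{gather*}
Recall that $\I$ and $\J$ are continuous. If (i) or (ii) were false, the respective formula would give absorbing sets $U\subset\Phi'$ and $O\subset N$ such that $|\langle\sigma,\varphi\rangle|\le1$ on $U\times O$.

Since $U$ is absorbing, $O$ is weakly bounded. Hence $O$ is bounded, by Mackey's theorem, and lies in some $\Phi_n$. Since $O$ is absorbing in $N$, we get $N\subset\Phi_n$. But $N$ has codimension one, so $\Phi=\Phi_m$ for some $m$, a contradiction. The last assertion of (ii) holds because the bracket of a Lie group in Milnor's sense is continuous \cite[Section~5]{Milnor}.
\end{proof}

The proof of \cite[Lemma~A.2]{FLO} passes from bounds for a bilinear map on certain sets $\mathcal U_l\times\mathcal V_l$ to a bound on the convex hull of their union. That step would also require bounds on $\mathcal U_l\times\mathcal V_{l'}$ for $l\ne l'$. Such bounds are available for $\odot$, as in Lemma~\ref{lem:cont}~(i), but not for composition.

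\end{document}
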